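\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[scale=0.72]{geometry}
\usepackage{hyperref}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\PP{\mathbb{P}}
\newcommand\cX{\mathcal{X}}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{discussion}[thm]{Discussion}

\title{Realization of graph manifolds by smoothings\\ of non-isolated surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, by a numerical criterion, which geometric $3$-manifolds and which of their connected sums bound Milnor fibers of smoothings of reduced complex surface singularities. In particular, some graph manifolds which are Stein fillable with both orientations bound a Milnor fiber with neither. We also give a sufficient condition for general plumbing graphs, which extends negative definiteness.
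\end{abstract}

\section{Introduction}

The links of normal complex surface singularities have been known since the early 1960s. Mumford \cite{Mum61} showed that they are plumbed along negative definite graphs, and Grauert \cite{Gra62} that every such graph occurs.

When a surface singularity is not isolated, its link is in general no longer a manifold. Its role is taken over by the boundary $\partial F$ of the Milnor fiber of a smoothing. This boundary is again a \textbf{graph manifold}. For hypersurfaces of $\C^3$ this was proved by Michel and Pichon \cite{MicPic16} and, with an algorithm, by N\'emethi and Szil\'ard \cite{NemSzi12}. Fern\'andez de Bobadilla and Menegon Neto \cite{FerMen} allowed the total space an isolated singularity, and Curmi \cite{Cur19} treated arbitrary smoothings of reduced surfaces. We call the oriented manifolds obtained in this last setting \textbf{Milnor boundaries}.

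These works supply the analogue of Mumford's theorem. The analogue of Grauert's, a description of the graph manifolds which occur, is the goal put forward in the introduction of \cite{Cur19}. Every link of a normal surface singularity is a Milnor boundary, as Popescu-Pampu \cite{Pop15} deduced from \cite{BogOli}. Other examples were computed in \cite{MicPicWeb07} and \cite{NemSzi12}. Recently Ghaed Sharaf and S\"uss \cite{GhaSus} realized some non-standard contact lens spaces in this way. In the opposite direction, a Milnor boundary must be Stein fillable. We know of no earlier example of a Stein fillable graph manifold which is not a Milnor boundary.

\bigskip

In this work we solve the problem for all geometric $3$-manifolds and for their connected sums. By Curmi's theorem, only Seifert and Sol manifolds have to be considered. Write an oriented Seifert manifold as $M(g;e_0;r_1,\dots,r_n)$, with $e_0\in\Z$ and $0<r_i<1$. Its Euler number is $e=e_0+\sum r_i$, with the sign for which links have $e<0$. Let $k$ be the number of crosscaps of the base, so that $k=0$ if the base is orientable. Let $m$ be the largest number of disjoint pairs $\{i,j\}$ with $r_i+r_j\geq 1$. We prove the following, see Theorem \ref{main}:

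\begin{theoA}
A connected sum of oriented Seifert and Sol manifolds is a Milnor boundary if and only if each of its Seifert summands is flat, or satisfies
$$e<0\qquad\text{or}\qquad e_0+m+2k\geq 0 .$$
\end{theoA}

For instance, the Brieskorn sphere $\Sigma(2,3,7)$ with reversed orientation is not a Milnor boundary, although it is Stein fillable. For $n\geq4$, the manifold $M(0;-1;\frac1n,\dots,\frac1n)$, with $n$ singular fibers, is Stein fillable with both orientations and is a Milnor boundary with neither.

For graph manifolds of arbitrary shape we obtain a sufficient condition, see Theorem \ref{plumbing}:

\begin{theoB}
Let $\Gamma$ be a connected plumbing graph without loops, whose vertices may be non-orientable. Assume that the vertices of nonnegative Euler number are pairwise non-adjacent, and that the others span a negative definite subgraph with only $\oplus$ edges. Then $M_\Gamma$ is a Milnor boundary.
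\end{theoB}

Consequently a graph manifold is a Milnor boundary as soon as the Euler numbers of its nodes are large in absolute value, whatever their signs (Corollary \ref{large}). We do not obtain a necessary and sufficient condition for all graph manifolds.

\bigskip

The singularities are built by joining cones over ruled surfaces along a compact curve, which is then contracted. The cones come from Pinkham's sweeping construction \cite{Pin74}; a related degeneration is used in \cite{GhaSus}. For the obstruction, we show that the contact structure of a Milnor boundary is invariant under piecewise defined circle actions. When $e\geq 0$, this leads to a closed symplectic $4$-manifold containing a sphere of square zero. The inequality follows by counting its exceptional classes.

Several ideas are borrowed from contact topology. Pairs with $r_i+r_j\geq1$ appear in the work of Lecuona and Lisca \cite{LecLis} and of Matkovi\v{c} \cite{Mat23} on fillability, and in the Stein fillings constructed by Cavallo and Matkovi\v{c} \cite{CavMat}. Our symplectic cap is a version, with singular fibers, of the one underlying the study of invariant contact structures on circle bundles by Lisi, Van Horn-Morris and Wendl \cite{LVW}. We split solid tori with the theorem of Christian and Menke \cite{ChrMen}, as is done in \cite{ChrLi}.

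Sections \ref{cones} and \ref{gluing} contain the constructions, and Sections \ref{contact} to \ref{closed} the obstruction. The results of contact and symplectic topology that we quote are stated in Appendix \ref{tools}.

\tableofcontents

\section{Background material}

\subsection{Milnor boundaries}

\begin{defn}
A \textbf{smoothing} is a reduced holomorphic function $f\colon (X,0)\to(\C,0)$ on a normal germ of dimension $3$ which is smooth outside $V=\{f=0\}$. Its \textbf{Milnor fiber} is $F=\{f=\delta\}\cap B_\varepsilon$, for $0<\delta\ll\varepsilon\ll1$. A \textbf{Milnor boundary} is a closed connected oriented $3$-manifold which is orientation-preserving homeomorphic to some $\partial F$.
\end{defn}

Normalizing $X$ does not change $F$ \cite[Section 3]{Cur19}, so nothing is lost by assuming normality.

\begin{rk}\label{rug}
Let $c\colon\cX\to X$ be a modification which is an isomorphism outside $f=0$, and $Z=c^{-1}(0)$. Then $\partial F\simeq\{f=\delta,\ \rho=\varepsilon\}$ for any proper continuous subanalytic function $\rho\geq0$ with zero set $Z$. Indeed, by uniqueness of neighbourhoods (\cite{Dur83}, see also \cite[Appendix A]{Cur19}), the pair $(\{f\in\R_{\geq0}\},\{f=0\})\cap\{\rho=\varepsilon\}$ does not depend on $\rho$. The manifold $\partial F$ bounds a regular neighbourhood of its second term in the first.
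\end{rk}

\begin{thm}\label{links}\emph{(Popescu-Pampu, \cite[Proposition 5.8]{Pop15})}
Every normal surface singularity is the normalization of a reduced isolated singularity which admits a smoothing. In particular its link is a Milnor boundary.
\end{thm}

\subsection{Graph manifolds}\label{calculus}

We follow Neumann \cite{Neu81}. A vertex of a plumbing graph carries an Euler number and a genus $g$, where $g=-k<0$ stands for the surface with $k$ crosscaps. An edge carries a sign $\oplus$ or $\ominus$. Changing all Euler numbers and all signs into their opposites reverses the orientation of the plumbed manifold $M_\Gamma$. A \textbf{$0$-vertex} has genus $0$ and Euler number $0$. Besides blowing up and down, we use the following moves of \cite[Proposition 2.1]{Neu81}.

\begin{itemize}
\item[(R0)] All signs at a vertex may be reversed together. At a non-orientable vertex they may be reversed separately.
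\item[(R2)] Consider a rational vertex of Euler number $\pm1$, with two rational leaves $\pm2$ of the same sign and one further neighbour. It may be deleted, with its leaves, if a crosscap is added to that neighbour.
\item[(R3)] A $0$-vertex joining two distinct vertices by edges of equal sign may be absorbed. The two vertices merge, their Euler numbers add up, and the signs of the other edges at one of them are reversed.
\item[(R4/5)] A $0$-vertex joined twice to the same vertex may be absorbed. This adds two crosscaps if the two signs agree, and a handle otherwise.
\end{itemize}

We write $[b_1,\dots,b_l]=b_1-1/[b_2,\dots,b_l]$. For rational $0<r<1$, the \textbf{leg of type $r$} is the chain of rational vertices $-b_1,\dots,-b_l$, attached at its first vertex, where $1/r=[b_1,\dots,b_l]$ and $b_j\geq2$. The first diagonal entry of the inverse of its matrix is $-r$.

\subsection{Seifert manifolds}

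The manifold $M=M(g;e_0;r_1,\dots,r_n)$ is plumbed along the star with centre $(g,e_0)$ and legs of types $r_i$. Then $-M$ is plumbed along the \textbf{dual star}, with centre $(g,-e_0-n)$ and legs of types $\rho_i=1-r_i$. With the notation of the Introduction, set
$$\beta=e_0+m+2k .$$
If $n\geq 1$, one may distribute $e_0$ among the $r_i$ to get unnormalized invariants $s_i\in\Q$, with $e=\sum s_i$. Then
\begin{equation}\label{beta}
\beta=2k+\max\sum_{I}\Big\lfloor\sum_{i\in I}s_i\Big\rfloor ,
\end{equation}
the maximum being taken over the partitions of the indices into sets $I$ of one or two elements. The formula remains valid when some $s_i$ are integers. Hence $\beta$ is a nondecreasing function of each $s_i$.

\begin{defn}
A Seifert manifold is \textbf{obstructed} if it is not flat, $e\geq0$ and $\beta<0$.
\end{defn}

\begin{rk}\label{small}
The inequality $e\geq0$ implies $\beta\geq0$ when $n\leq2$, and also when the base orbifold is $S^2(2,2,a)$ or $S^2(2,2,2,2)$. This covers every fibration of a manifold which has several. So the definition does not depend on the fibration. An obstructed manifold is irreducible, and its incompressible tori can be made vertical, since a horizontal torus would force it to be flat. We refer to \cite{Hat} for these standard facts.
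\end{rk}

\section{Cones over projective surfaces}\label{cones}

In this section we turn smooth affine surfaces into Milnor fibers. This realizes the Seifert manifolds with $\beta\geq0$, and provides the local models for the next section.

\subsection{The smoothing associated with an ample divisor}

Let $Y$ be a smooth projective surface and $D=\bigcup D_j$ a curve with normal crossings. Let $H=\sum h_jD_j$ be very ample, with all $h_j>0$. Denote by $\pi\colon L\to Y$ the total space of $\mathcal O(-H)$. Contracting its zero section gives a normal cone, on which the equation of $H$ defines a function $\phi$ with $\phi^{-1}(1)\simeq Y\setminus D$. Let $d$ be a common multiple of the $h_j$. We call \textbf{cone over $(Y,H)$} the normalization $X$ of $\{t^d=\phi\}$, with the function $f=t$.

\begin{lemma}\label{cone}
The function $f$ is a smoothing, and $\partial F\simeq-M_D$, where $M_D$ is plumbed along the dual graph of $D$.
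\end{lemma}

\begin{proof}
Outside $f=0$, the space $X$ is \'etale over $L$, hence smooth. At a general point $q\in D_j$, take coordinates $(u,z)$ with $D_j=\{z=0\}$, and a fiber coordinate $s$ with $\phi=z^{h_j}s$. The function $\sigma=t^{d/h_j}/z$ satisfies $\sigma^{h_j}=s$, and $(u,\sigma,t)$ are coordinates on $X$ where $\sigma\neq0$. So $f$ is reduced. The $\C^*$-action identifies $F$ with the complement of a regular neighbourhood of $D$ in $Y$.
\end{proof}

\begin{discussion}\label{rays}\textbf{(Rays.)}
Call $\gamma_q=\{u=t=0\}$ the \textbf{ray} over $q$. Pushed into $\partial F$ in the above coordinates, its link becomes the fiber over $q$ of the plumbing, and its meridian becomes a circle around $q$ in $D_j$. The normalization of the component of $V$ containing $\gamma_q$ has a partial resolution with one exceptional curve, $\{\sigma=0\}\simeq D_j$. This surface covers $\pi^{-1}(D_j)$ with degree $h_j$, and is totally ramified along that curve. The self-intersection of the curve is therefore $-H\cdot D_j/h_j$.
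\end{discussion}

A connected curve $D$ supports such an $H$ if its intersection form is not negative semidefinite and every curve of $Y$ meets $D$. Indeed, by the Perron--Frobenius theorem some positive combination of the $D_j$ is positive on each $D_j$, and Nakai's criterion applies.

\subsection{Ruled models}

\begin{prop}\label{ruled}
Let $M$ be a Seifert manifold with $\beta\geq0$. There are a blown-up ruled surface $Y\to\PP^1$ and a curve $D\subset Y$, supporting an ample divisor, such that $-M_D\simeq M$. The curve $D$ contains the support of a whole fiber, and its horizontal part is a smooth curve $C$ of degree $2$ over $\PP^1$. In particular $M$ is a Milnor boundary.
\end{prop}

\begin{proof}
Start from $\PP^1\times\PP^1$, ruled by one projection.
\begin{itemize}
\item If $g\geq0$, let $C=C_+\sqcup C_-$ consist of two constant sections, and add $g+1$ fibers.
\item If $k>0$ is even, let $C$ be a smooth bisection of genus $k/2-1$, so that $C^2=2k$. Add one general fiber.
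\item If $k$ is odd, let $C$ be a smooth bisection of genus $(k-1)/2$, so that $C^2=2k+2$. Blow up twice along $C$ at a ramification point. Now $C^2=2k$, and $C$ meets the middle curve of a fiber $(-2,-1,-2)$. Add this fiber.
\end{itemize}
By the moves of Subsection \ref{calculus}, each of these curves has a graph equivalent to the single vertex $(g,2k)$.

Since $e_0+n+2k\geq n-m$, we can distribute the indices $1,\dots,n$ among $e_0+n+2k$ sets, each being empty, a singleton, or a pair with $\rho_i+\rho_j\leq1$. For each set choose a new general fiber, and blow up one of its two points on $C$. Then $C^2=-e_0-n$. Each of these fibers now consists of two $(-1)$-curves, each meeting $C$ once. It remains to produce the legs without touching $C$.

For a singleton, blow up general points of one of the two curves until it has the first weight of the leg. Do the same on one of the new exceptional curves, and so on.

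For a pair, let $\tau$ be a fraction of least denominator in $[\rho_i,1-\rho_j]$. Write $1/\tau=[c_1,\dots,c_l]$ and $1/(1-\tau)=[c'_1,\dots,c'_{l'}]$. Blowing up nodes turns the fiber into the chain
$$(-c_1,\dots,-c_l,-1,-c'_{l'},\dots,-c'_1).$$
If $l>1$, the fraction $1/[c_1,\dots,c_{l-1}]$ is smaller than $\tau$ and has a smaller denominator, so it is smaller than $\rho_i$. Thus in all cases $1/\rho_i=[c_1,\dots,c_{l-1},x]$ for a rational $x\geq c_l$. If $x$ is not an integer, then $\lceil x\rceil>c_l$. So the leg of type $\rho_i$ is obtained by blowing up general points as before, starting on the $l$-th curve. The other leg is obtained symmetrically.

Adding the legs gives a curve $D$ whose graph is equivalent to the dual star. It contains a fiber and a horizontal curve, so it is not negative semidefinite. Horizontal curves meet that fiber, and vertical curves meet $D$ by construction.
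\end{proof}

\begin{ex}\label{crosscap}\textbf{(The crosscap model.)}
In $\PP^1\times\PP^1$ take a constant section $S$ and two fibers. Blow up one of them twice, away from $S$, into a chain $A,G,A'$ of weights $(-2,-1,-2)$, with $A$ meeting $S$. Let $D$ be the union of $S$ and the two fibers; its complement is $\C^2$. By (R3) and (R2), joining the vertex $G$ of the graph of $-M_D$ to a vertex of another graph adds a crosscap to that vertex.
\end{ex}

\begin{defn}
A nonempty finite union of curve germs $\gamma\subset (V,0)$ is \textbf{rigid} if no surface germ $(E,0)\subset (X,0)$ satisfies $E\cap V\subset\gamma$.
\end{defn}

In a model of Proposition \ref{ruled} we mark finitely many general points of $C$, at least one. In the crosscap model we mark one general point of $G$.

\begin{lemma}\label{rigid}
The union of the rays over the marked points is rigid. Moreover, $H$ can be chosen so that $H\cdot D_j/h_j$ is arbitrarily large on the components carrying marked points.
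\end{lemma}

\begin{proof}
Let $\Phi$ be a fiber supported in $D$ and without marked points. For the second statement add to $H$ a large multiple of $\Phi$, or of the nef divisor $A+2S$ in the crosscap model.

Suppose that $E$ contradicts rigidity. Let $\widetilde E\subset L$ be the strict transform of its image, and $\Delta$ the divisor which $\widetilde E$ cuts on the zero section $Y$. Since $E\cap V$ is a curve, $\Delta$ contains a marked point $q$. The divisor $\widetilde E\cap\pi^{-1}(D_j)$ is the sum of $a_jD_j$, with $a_j\geq0$, and of fibers of $\pi$ over marked points. In particular:
\begin{equation}\label{marked}
\text{if } D_j\not\subset\Delta,\text{ then }\Delta\text{ meets }D_j\text{ only at marked points.}
\end{equation}
For a component $D_j$ of $\Phi$ we get $\Delta\cdot D_j=-a_jH\cdot D_j$. As $\Delta\cdot\Phi\geq0$, these $a_j$ vanish, and $\Delta$ is vertical.

In a ruled model, $\Delta$ then contains the fiber through $q$. That fiber meets $C$ at a second, unmarked point, against \eqref{marked}. In the crosscap model $\Delta$ contains $G$, hence $A$ by \eqref{marked}. So it meets $S$, against \eqref{marked} again.
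\end{proof}

\section{Gluing smoothings along a curve}\label{gluing}

We now assemble several smoothings into one, and deduce Theorem B. Rigidity serves to keep compact curves out of the nearby fibers.

Let $V$ be a reduced surface and $Z\subset V$ a connected compact curve. Let $P\subset Z$ be a finite set such that $V$ and $Z$ are smooth along $Z\setminus P$. For $p\in P$, let $(X_p,f_p)$ be a smoothing of $(V,p)$, with Milnor fiber $F_p$. Since $f_p$ is a submersion along $Z\setminus P$, the link of $(Z,p)$ can be pushed to a link $K_p\subset\partial F_p$.

\begin{prop}\label{glue}
Assume that:
\begin{enumerate}
\item the curves lying over $Z$ in the normalization of $V$ have a negative definite intersection matrix;
\item each irreducible component of $Z$ contains a point $p\in P$ at which $(Z,p)$ is rigid.
\end{enumerate}
Remove from $Z$ small neighbourhoods of the points of $P$, and take the normal circle bundle of the remainder. Glue to it the exteriors of the links $K_p\subset\partial F_p$. The resulting manifold is a Milnor boundary.
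\end{prop}

\begin{proof}
Near a small annulus in a branch of $(Z,p)$, the submersion $f_p$ is a trivial family, because the annulus has Stein neighbourhoods. So the $X_p$ can be glued to the trivial deformation of $V$ along the rest of $Z$. After shrinking, we obtain a normal threefold $\cX$ and a function $f$ with reduced zero fiber $V$, such that $\cX\setminus V$ is smooth.

\emph{Contraction in $V$.} By Grauert's theorem, the preimage of $Z$ in the normalization $V^\nu$ contracts to a finite subset of a Stein surface $V_0$. Let $\Sigma\subset V$ and $\Sigma^\nu\subset V^\nu$ be defined by the conductor. The set $\Sigma\cap Z$ is finite. Functions on $V_0$ which lie in the conductor descend to $V$, and finitely many of them cut out $\Sigma\cup Z$. The restriction $\mathcal O_{V_0}\to\mathcal O_{\Sigma^\nu}$ has a cokernel of finite length. So high powers of the functions on $\Sigma$ vanishing at $\Sigma\cap Z$ lift to $V_0$, and these lifts descend too. We get finitely many functions on $V$ whose common zero set is $Z$. They map a neighbourhood of $Z$ properly to a ball, with finite fibers outside $Z$. This neighbourhood is strongly pseudoconvex.

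\emph{Contraction in $\cX$.} By \cite{Rie76}, a holomorphic map with a strongly pseudoconvex fiber is $1$-convex near any compact subset of that fiber. So after shrinking there is a Remmert reduction $c\colon(\cX,Z)\to(X,0)$, with $X$ normal. Suppose that a component $E$ of the exceptional locus meets $Z$ and is not contained in $V$. It is a surface, and $E\cap V$ is a union of components of $Z$. This contradicts the second hypothesis. Hence $c$ is an isomorphism outside $V$ near $Z$, and $f$ is a smoothing on $(X,0)$.

Finally apply Remark \ref{rug}, with a function whose sublevel sets are unions of balls of radius $\varepsilon$ around $P$ and of a tube of radius $\varepsilon^N$ around $Z$, for $N$ large. The family is trivial in the part of the tube outside the balls, which gives the stated description.
\end{proof}

\begin{thm}\label{plumbing}
Let $\Gamma$ be a connected plumbing graph without loops. Assume that its vertices of nonnegative Euler number are pairwise non-adjacent, and that the others span a negative definite subgraph $\Gamma_-$ with only $\oplus$ edges. Then $M_\Gamma$ is a Milnor boundary.
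\end{thm}

\begin{proof}
A vertex $(g,e)$ with $e\geq0$ has $\beta\geq0$. Replace it by the graph of $-M_D$, for its ruled model. Attach its edges to $C$; in the orientable case, attach them to $C_+$ or $C_-$ according to their signs, see (R3). Replace a vertex of $\Gamma_-$ with $k$ crosscaps by a rational vertex of the same Euler number, joined to $k$ crosscap models. These changes preserve $M_\Gamma$, and the vertices of $\Gamma_-$ are now orientable. If there is no model, apply Theorem \ref{links}. If $\Gamma_-$ is empty, apply Proposition \ref{ruled}.

Otherwise realize $\Gamma_-$ by curves in a smooth complex surface. Contract those curves which are adjacent to no model, and replace the resulting normal germs by the smoothable germs of Theorem \ref{links}. For each edge between a curve and a model, mark a point $q$ in the model. Remove a bidisc around a general point of the curve, and glue in the zero fiber of the cone along a neighbourhood of an annulus of $\gamma_q$, using the coordinates $(\sigma,u)$. In this way the ray $\gamma_q$ takes the place of the removed disc of the curve.

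We obtain a surface $V$ and a connected compact curve $Z$. At the nodes of $Z$ where $V$ is smooth, we use the trivial smoothing. Each component of $Z$ passes through the vertex of a cone, where $Z$ is rigid by Lemma \ref{rigid}. On a partial resolution of $V^\nu$, the curves over $Z$ are those of $\Gamma_-$, with unchanged matrix, and the marked components $D_j$. By Discussion \ref{rays} and Lemma \ref{rigid}, the latter can be given arbitrarily negative self-intersections. So the whole matrix is negative definite, and Proposition \ref{glue} applies. By Discussion \ref{rays}, the gluing at each ray is the plumbing along the corresponding edge.
\end{proof}

\begin{cor}\label{large}
Let $\Gamma$ be any connected plumbing graph. Let $W$ be a nonempty set of vertices such that all other vertices are rational, of valence at most $2$ and of Euler number at most $-2$. Keep all the data fixed except the Euler numbers of $W$. If these are large enough in absolute value, then $M_\Gamma$ is a Milnor boundary.
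\end{cor}

\begin{proof}
Insert a $(-1)$-vertex, by blowing up, in each edge with both ends in $W$. The complement of $W$ is a union of negative definite chains. By (R0), we may assume that all $\ominus$ edges end in $W$. By (R3), split each negative vertex of $W$ into two, of roughly equal Euler numbers and joined through a $0$-vertex, so that its edges all become $\oplus$. Theorem \ref{plumbing} now applies.
\end{proof}

\begin{cor}\label{sum}
The connected sum of two Milnor boundaries is a Milnor boundary.
\end{cor}

\begin{proof}
In each of the two singularities choose an irreducible curve germ which is not contained in the singular locus. Take as a third germ a ray in the cone over the ruled model of a $0$-vertex. Complete the three germs to a rational curve $Z$, by gluing neighbourhoods of three annuli to the product of a disc with a three-holed sphere. Twisting one gluing makes the self-intersection of $Z$ negative. In the manifold given by Proposition \ref{glue}, the exterior of the third knot is a solid torus whose meridian is the fiber over $Z$. Together with the bundle over the three-holed sphere, it forms the connected sum of two solid tori whose meridians are fibers. So the other two knots are filled back trivially, and the manifold is the connected sum.
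\end{proof}

\section{The contact structure of a Milnor boundary}\label{contact}

We turn to the obstruction. This section extracts from Curmi's description of $\partial F$ a fillable contact structure with local circle symmetries.

A mapping class is \textbf{pseudo-periodic} if its Nielsen--Thurston decomposition has no pseudo-Anosov piece. It is \textbf{positive} if it is a product of right-handed Dehn twists.

\begin{prop}\label{openbook}
A Milnor boundary has an open book whose monodromy is positive and pseudo-periodic.
\end{prop}

\begin{proof}
Let $\ell$ be a generic linear form; it is a companion of $f$ in the sense of \cite[Section 4]{Cur19}. It is shown there that, for a suitable $\eta$, one may replace $F$ by $F^\square=F\cap\{|\ell|\leq\eta\}$. The map $\ell$ from $F^\square$ to the disc has no critical value on the circle $|\ell|=\eta$, and it is a trivial fibration on $F^\square\cap\partial B_\varepsilon$. So $\arg\ell$ is an open book on $\partial F^\square$. The critical set of $\ell$ is compact and analytic in a Stein manifold, hence finite. Morsifying it writes the monodromy as a product of right-handed twists.

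In Curmi's plumbing description, the binding $\{\ell=0\}$ is the union of the fibers represented by arrowheads \cite[Sections 11 and 12]{Cur19}. Its exterior is thus a graph manifold. By Thurston's theorem, a pseudo-Anosov piece would give that exterior a hyperbolic piece.
\end{proof}

\begin{defn}
A \textbf{block} in a contact $3$-manifold is a compact connected submanifold of dimension $3$, with a locally free circle action which preserves the contact structure and is transverse to it. A \textbf{block decomposition} is a decomposition into blocks, thickened tori and solid tori, along tori whose characteristic foliations are linear and rational. No symmetry is required inside the thickened and solid tori.
\end{defn}

\begin{lemma}\label{blocks}
An open book with pseudo-periodic monodromy supports a contact structure which has a block decomposition.
\end{lemma}

\begin{proof}
Represent the monodromy by a map $\psi$ which is periodic outside an invariant union of annuli, including collars of the boundary, and whose first return maps on these annuli are linear twists. An annulus whose ends are exchanged is first cut in three, the middle part being counted as periodic. The mapping torus is a union of pieces on which the suspension flow is periodic, and of thickened tori. The latter carry $T^2$-actions preserving the pullback $dt$ of the angular form.

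Take a Liouville form on the page. Average over $\psi$ its integrals along the oriented boundary circles of the annuli. The averages have positive sum on the boundary of each piece, and are positive on the boundary circles of the page. On the periodic part, there is therefore a $\psi$-invariant form $\lambda$ with $d\lambda>0$ which has these integrals and is rotation invariant near the circles. It defines a flow-invariant form on the suspension. Extend it $T^2$-invariantly over the thickened tori, with its integral over the core circles increasing across each annulus. Then $d\lambda>0$ on all pages.

For large $N$, the form $N\,dt+\lambda$ is contact. It extends over the binding by the usual model, giving a supported structure. The suspensions of the periodic parts are blocks. A small displacement of the tori in their $T^2$-invariant collars makes their foliations rational.
\end{proof}

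Call a block decomposition \textbf{reduced} if the following holds. Each solid torus adjoins a block whose fibration extends over it, possibly with a singular fiber, and the resulting \textbf{extended blocks} have incompressible or empty boundary.

\begin{lemma}\label{reduced}
Let $(M,\xi)$ be Stein fillable and have a block decomposition. Then each prime summand of $M$, other than a lens space or $S^1\times S^2$, has a Stein fillable contact structure with a reduced block decomposition.
\end{lemma}

\begin{proof}
We use three operations, each of which lowers the number of tori.

If a solid torus adjoins a thickened torus, merge them. If a block and some of the adjoining solid tori form a solid torus, merge them.

Suppose that the meridian of a solid torus $U$ is the fiber of the adjoining block $B$. The base of $B$ is orientable. So $B\cup U$ is a connected sum of solid tori, one for each boundary component, with lens spaces and copies of $S^1\times S^2$. Cut along the corresponding spheres, glue in standard balls, and discard the closed summands of $B\cup U$. The remaining components have block decompositions, and they are Stein fillable by Theorem \ref{stein}.

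When no operation applies, each component is a union of two solid tori or is reduced, since the solid torus is the only Seifert manifold with compressible boundary. A reduced component is prime. We conclude by uniqueness of the prime decomposition.
\end{proof}

\section{Reduction to an invariant contact structure}\label{invariant}

In this section $M$ is an obstructed Seifert manifold. We pass from the local symmetries of a block decomposition to a global one, at the cost of lowering the Seifert invariants.

\begin{discussion}\label{slopes}\textbf{(Slopes and orientations.)}
On a cooriented vertical torus, choose coordinates $(\varphi,\theta)$ of period $1$, with $\theta$ along the fibers, such that the normal followed by $\partial_\varphi,\partial_\theta$ is a positive frame. We give the direction $\ker(d\theta+a\,d\varphi)$ the \textbf{slope} $a$. The fiber has slope $\infty$. The slopes of a positive $T^2$-invariant contact structure increase in the normal direction. With respect to a section outside neighbourhoods of the singular fibers, the meridians of these neighbourhoods have the slopes $s_i$.

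A Seifert piece with finite rational slopes on its boundary has a \textbf{relative Euler number}, that of its Dehn filling along these slopes. It is additive under gluing. For a thickened torus with slopes $a_0$ and $a_1$, in this order, it is $a_0-a_1$. The same holds for a solid torus with meridian $a_0$ and boundary slope $a_1$. For a block, with its characteristic slopes, it is negative by Stokes' formula: the contact form, normalized to be $1$ on the generator of the action, is a connection whose differential is an area form on the base.
\end{discussion}

An \textbf{untwisted fiber} is a Legendrian knot which is isotopic, with its contact framing, to a regular fiber framed by the fibration. A convex torus of dividing slope $\infty$ provides one.

\begin{prop}\label{untwisted}
A tight contact structure on $M$ with a reduced block decomposition has an untwisted fiber.
\end{prop}

\begin{proof}
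Suppose not. By Remark \ref{small}, we may assume that the extended blocks and the thickened tori are unions of fibers of $M$. The fibration of an extended block then agrees with that of $M$, up to isotopy, unless the piece is a thickened torus or a twisted $I$-bundle over the Klein bottle. If $M$ is a single extended block, we simply use its fibration. The characteristic slopes on the vertical tori are finite, and these tori can be perturbed into convex tori of the same slopes.

A thickened or solid torus has $a_0\leq a_1$. Otherwise it would contain a convex torus of slope $\infty$, by Theorem \ref{honda}(1). So its relative Euler number is at most $0$.

The same bound holds for a twisted $I$-bundle. The deck involution of the torus covering its core has two eigendirections in homology. One is the fiber, and the other is the slope $a_0$ of relative Euler number zero. Perturb the core so that it contains a two-sided nonseparating Legendrian curve of negative twisting, with a standard collar, and so that the complementary annulus has a Morse--Smale foliation. The lifted foliation on the covering torus is Morse--Smale. So a nearby parallel torus is convex, and its dividing slope is preserved by the involution. That slope is not $\infty$, so it is $a_0$. The previous paragraph applies to the region between this torus and the boundary.

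Every other extended block has negative relative Euler number, by Discussion \ref{slopes}. There is at least one such block. Otherwise the base of $M$ would be a torus, a Klein bottle, $S^2(2,2,2,2)$ or $\R\PP^2(2,2)$, which Remark \ref{small} excludes. Summing up gives $e<0$, a contradiction.
\end{proof}

A contact structure on a Seifert manifold is \textbf{invariant} if it is preserved by the rotation of the fibers, which is defined locally up to sign. The fibers tangent to it lie over a smooth closed curve $\Lambda$ of the base, possibly disconnected, called its \textbf{dividing set}.

\begin{prop}\label{inv}
Assume that $M$ has an exactly fillable contact structure with an untwisted fiber. Then there is a Seifert manifold $M'$, with the same base surface and with invariants $s_i'\leq s_i$, which has an exactly fillable invariant contact structure. Its dividing set is nonempty and avoids the singular fibers.
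\end{prop}

\begin{proof}
By Theorem \ref{honda}(3), the singular fibers have disjoint neighbourhoods $U_i$ with convex boundaries, each carrying two dividing curves of slope $\infty$. There is at least one of them, since $M$ is obstructed. Fix $U=U_i$, with meridian $s=s_i$. Factor it into basic slices $B_j$ along the shortest Farey path $\infty=x_0>x_1>\dots>x_l=s$, as in Theorem \ref{honda}(2).

Suppose that the signs are not all equal, and let $j$ be the first index such that $B_j$ and $B_{j+1}$ have different signs. The torus between them is mixed. Theorem \ref{menke} splits $M$ along it, with a slope $s'$ adjacent to $x_j$, and gives an exact filling of $M'\sqcup M''$. Here $M'$ is the outer part, and $M''$ is a union of two solid tori. By Theorem \ref{planar}, one component of the filling has boundary exactly $M'$.

Both parts are tight. So the new meridian $s'$ is not the slope of a convex torus parallel to the cut, on either side. By Theorem \ref{honda}(1), this excludes $[x_j,\infty]$ and $(s,x_j]$. Thus $s'$ is finite and $s'\leq s$. Let $h\leq j$ be the first index with $x_h$ adjacent to $s'$. Then $x_0,\dots,x_h,s'$ is the shortest path for the new solid torus, and its slices $B_1,\dots,B_h$ have the same sign.

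After doing this for each $i$, all the solid tori are universally tight. Such a solid torus has an invariant model. Take the $T^2$-invariant structure whose slope increases from the meridian to slightly beyond $\infty$. Restrict it to the preimage of a disc which contains the cone point and meets the dividing circle in one arc. The result is universally tight and has two dividing curves of slope $\infty$ on its boundary. By Theorem \ref{honda}(2), its two coorientations give all the possibilities. On the complement of the solid tori the structure can be made invariant by Theorem \ref{giroux}.
\end{proof}

\section{A closed symplectic manifold $Y$}\label{closed}

The aim of this section is the following proposition. We cap off the filling, and find in the resulting manifold a configuration of surfaces resembling that of Proposition \ref{ruled}.

\begin{prop}\label{ineq}
Let $M$ be a Seifert manifold with an exactly fillable invariant contact structure. Assume that its dividing set $\Lambda$ is nonempty and avoids the singular fibers. Then $\beta\geq0$.
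\end{prop}

\subsection{Construction of $Y$}

Let $b_1$ and $b_2$ be the numbers of one-sided and two-sided components of $\Lambda$. Near a two-sided component, write an invariant contact form as $v\,d\theta+\lambda$, with $v$ and $\lambda$ defined on the base. The contact condition gives $dv\wedge\lambda\neq0$ along $v=0$. So $\lambda$ is a positive multiple of $d\varphi$ for an angular coordinate $\varphi$, and the structure is $\ker(u\,d\theta+d\varphi)$ in coordinates $(u,\varphi)$ with $|u|<\varepsilon$. There the symplectization is
$$\{p_1d\theta+p_2d\varphi\ :\ |p_1|<\varepsilon p_2\}.$$
Near a one-sided component, the same holds on the double cover, with the involution $(p_1,p_2,\theta,\varphi)\mapsto(-p_1,p_2,-\theta,\varphi+\frac12)$.

Attach the symplectization to the filling. The rotation of the fibers has a moment map $\mu$, defined up to sign, and equal to $p_1$ in these charts. Truncate the end by the conditions $|\mu|\leq R$ and, over a neighbourhood of $\Lambda$, $p_2\leq R'$, where $R'\gg R\gg0$. Collapse the characteristic circles of the boundary faces by symplectic cutting \cite{Ler95}. This gives a closed symplectic orbifold.

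The face $|\mu|=R$ becomes a surface $C$. It is the base cut along $\Lambda$, with its $2b_2+b_1$ boundary circles closed up by discs. Over a two-sided component of $\Lambda$, the orbifold is $S^2\times D^2$, and $C$ is the product of the two poles with $D^2$. Over a one-sided component, it is the quotient of this model by an involution with two fixed points. The other singular points are cyclic quotient points on $C$, one for each singular fiber. The pieces of $M$ over neighbourhoods of $\Lambda$ have Euler number zero relative to the $\varphi$-circles. So the rational self-intersection of $C$ is $-e$.

Resolve all singular points minimally, by toric cuts. We obtain a closed connected symplectic manifold $Y$, which contains a configuration $D$ of symplectic surfaces, meeting orthogonally and positively:
\begin{itemize}
\item the surface $C$, now with $C^2=-e-\sum\rho_i=-e_0-n$;
\item $n$ legs of types $\rho_i$, attached to $C$;
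\item $b_2$ spheres of square $0$, each meeting $C$ twice;
\item $b_1$ chains $A,G,A'$ of weights $(-2,-1,-2)$, where only $G$ meets $C$, once.
\end{itemize}
Let $\Phi$ be a sphere $S^2\times\{z\}$, with $z\neq0$, in one of the local models. Then $\Phi^2=0$ and $C\cdot\Phi=2$, and $\Phi$ is disjoint from the rest of $D$. Choose a tame almost complex structure $J$ for which $D\cup\Phi$ is holomorphic.

\subsection{Counting exceptional classes}

Let $K$, $E_1,\dots,E_N$ and $h$ be as in Theorem \ref{mcduff}. The spheres of square $0$ in $D$ and the cycles $A+2G+A'$ are isotropic in $\Phi^\perp$ and have degree $2$ on $C$. So they all have class $\Phi$. Every component of $C$ meets one of them, hence has positive intersection with $\Phi$.

Represent $E_a$ and $\Phi-E_a$ by $J$-holomorphic cycles, and let $Z_a$ be the sum of the two. As $\Phi$ meets every holomorphic curve nonnegatively, the components of $Z_a$ lie in $\Phi^\perp$. In particular none is a component of $C$, so
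$$c_a:=C\cdot E_a\in\{0,1,2\}.$$
Each connected part of $Z_a$ has square zero, so it is a positive integral multiple of $\Phi$. Thus $Z_a$ is connected. An irreducible holomorphic curve in $\Phi^\perp$ which meets $Z_a$ is one of its components. So the supports of the $Z_a$, which we call \textbf{degenerate fibers}, are equal or disjoint. A leg or a chain $A,G,A'$ which meets one of them is contained in it.

Set $\mathcal S=\{a: c_a=1\}$.

\begin{lemma}\label{count}
One has $|\mathcal S|\geq n-m+2b_1$.
\end{lemma}

\begin{proof}
Let $R$ be a sphere in a leg or in a chain. Write $R\equiv\sum x_aE_a$ modulo $\Phi$. If $x_a\neq0$, then $R$ lies in $Z_a$. The class $K+C$ belongs to $\Phi^\perp$, and $(K+C)\cdot E_a=c_a-1$. So the adjunction formula for $R$ reads
\begin{equation}\label{adj}
\sum_{a\in\mathcal S}x_a^2+\sum_{a\notin\mathcal S}x_a(x_a\pm1)=2-C\cdot R .
\end{equation}
The terms of the second sum are even and nonnegative. Therefore the nonzero coefficients with index in $\mathcal S$ equal $\pm1$. There is exactly one of them if $C\cdot R=1$. There are zero or two if $C\cdot R=0$.

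In particular, each leg and each chain lies in a degenerate fiber which carries an index of $\mathcal S$. As $C\cdot\Phi=2$, a degenerate fiber contains at most two legs. Suppose that one contains two legs, of types $\rho_i$ and $\rho_j$, and carries only one index $a\in\mathcal S$. Then $E_a$ has intersection $\pm1$ with the first sphere of each leg, and $0$ with their other spheres. Its orthogonal projection to the span of the two legs has square $-\rho_i-\rho_j$. Since $\Phi^\perp$ is negative semidefinite and $E_a^2=-1$, we get $\rho_i+\rho_j\leq1$, that is, $r_i+r_j\geq1$. This can happen for at most $m$ fibers. So the fibers containing legs carry at least $n-m$ indices of $\mathcal S$.

A chain $A,G,A'$ supports the class $\Phi$, so it is a whole degenerate fiber. By \eqref{adj}, $G\equiv\pm E_a$ for some $a\in\mathcal S$. Since $A\cdot G=1$ and $C\cdot A=0$, the sphere $A$ involves $a$ and a second index of $\mathcal S$. This accounts for $2b_1$ more indices.
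\end{proof}

\begin{proof}[Proof of Proposition \ref{ineq}]
Assume first that the base is orientable. The sign of $\mu$ splits $C$ into $C_+\sqcup C_-$, with $C_\pm\cdot\Phi=1$. Then $C_\pm\cdot E_a\in\{0,1\}$. The class $C_+-C_-\in\Phi^\perp$ has intersection $\pm1$ with $E_a$ if $a\in\mathcal S$, and $0$ otherwise. Hence
$$e_0+n=-C^2=-(C_+-C_-)^2=|\mathcal S|\geq n-m .$$

Assume now that the base has $k>0$ crosscaps, so that $\chi(C)=2-k+2b_2+b_1$. Computing $(K+C)^2$ in the basis $(E_a)$, and then by adjunction, gives
$$|\mathcal S|-N=(8-8h-N)-2\chi(C)-C^2 .$$
Therefore
$$e_0+n=|\mathcal S|+2\chi(C)-8+8h\ \geq\ n-m-2k+4(b_1+b_2-1).$$
Since $\Lambda$ is nonempty, $b_1+b_2\geq1$. In both cases $\beta\geq0$.
\end{proof}

\section{The geometric Milnor boundaries}

It remains to realize the flat and Sol manifolds, and to put the pieces together.

\begin{lemma}\label{sol}
Every oriented flat or Sol manifold is a Milnor boundary.
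\end{lemma}

\begin{proof}
We use the plumbing descriptions of torus bundles in \cite[Section 6]{Neu81}.

\emph{Flat manifolds.} Those not covered by Remark \ref{small} and Proposition \ref{ruled} are the six oriented torus bundles with monodromy of order $3$, $4$ or $6$. Their graphs consist of a rational vertex of Euler number $-1$, $0$ or $1$, with a loop of either sign. This set of manifolds is stable under orientation reversal. A nodal anticanonical curve on a del Pezzo surface of degree $d=1,2,3$ gives the Euler number $d-2$ with a $\oplus$ loop. Next, take the toric boundary of $\PP^1\times\PP^1$. Blow up one general point on one side and $d$ on an adjacent side. The cycle $(0,0,-1,-d)$ supports an ample divisor, and its graph blows down to the Euler number $2-d$ with a $\ominus$ loop. Lemma \ref{cone} applies to all six curves.

\emph{Sol torus bundles.} The graph is a cycle $(-b_1,\dots,-b_l)$ with all $b_j\geq2$ and $b_1\geq3$, and with at most one $\ominus$ edge. If there is none, the manifold is the link of a cusp. Otherwise, by (R3), replace $-b_1$ with $(1-b_1,0,-1)$ and make all edges $\oplus$. The chain $(-1,-b_2,\dots,-b_l,1-b_1)$ is negative definite, so Theorem \ref{plumbing} applies.

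\emph{Unions of two twisted $I$-bundles.} Each piece has two fibrations, whose fibers form a basis of the homology of the common torus. In the Sol case these four directions are distinct, so the change of basis has four nonzero entries. If a slope has coordinates $(a,b)$ in one basis, the two fibrations of that piece have relative Euler numbers $\pm a/b$ and $\mp b/a$. The sign of $ab$ is the same for both fibers of the other piece, because the determinant is $\pm1$. So we can choose the fibrations in such a way that the Euler numbers $e_1,e_2$, each relative to the fiber of the other piece, are negative.

Let $p>0$ be the intersection number of the chosen fibers. The numbers $pe_i$ are negative integers, so $e_1e_2\geq1/p^2$. Equality would mean that the two remaining directions coincide, which is excluded. Present the manifold by two vertices joined by a chain, possibly empty, of weights at most $-2$. Each of the two vertices has either one crosscap or two leaves $-2$. The inequalities say that this tree is negative definite, and Theorem \ref{plumbing} applies.
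\end{proof}

\begin{thm}\label{main}
Let $M$ be a connected sum of closed oriented Seifert and Sol manifolds. The following are equivalent:
\begin{enumerate}
\item $M$ is a Milnor boundary;
\item $M$ has an open book whose monodromy is positive and pseudo-periodic;
\item each Seifert summand of $M$ is flat, or has $e<0$, or has $e_0+m+2k\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{openbook} gives $(1)\Rightarrow(2)$.

Assume (2), and suppose that a summand $M_0$ is obstructed. By Theorem \ref{stein} and Lemmas \ref{blocks} and \ref{reduced}, it has a Stein fillable contact structure with a reduced block decomposition. Propositions \ref{untwisted} and \ref{inv} produce a manifold $M'$, and $\beta(M')\geq0$ by Proposition \ref{ineq}. But $\beta(M')\leq\beta(M_0)<0$ by \eqref{beta}. This contradiction proves (3).

Assume (3). If a summand has $e<0$, its star is negative definite and Theorem \ref{plumbing} applies. The other summands are Milnor boundaries by Proposition \ref{ruled} and Lemma \ref{sol}. Corollary \ref{sum} gives (1).
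\end{proof}

This contains Theorem A of the Introduction.

\begin{cor}
\begin{enumerate}
\item All oriented manifolds with geometry $S^2\times\R$, $\mathbb E^3$, Nil or Sol are Milnor boundaries. So are all oriented spherical manifolds, except $M(0;-1;\frac12,\frac13,r)$ for $r\in\{\frac13,\frac14,\frac15,\frac25\}$.
\item A Seifert integral homology sphere other than $S^3$ is a Milnor boundary with exactly one orientation, that of a singularity link.
\item For $n\geq4$, the manifold $M(0;-1;\frac1n,\dots,\frac1n)$, with $n$ singular fibers, is Stein fillable with both orientations and is a Milnor boundary with neither.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Remark \ref{small}, only the bases $(2,3,3)$, $(2,3,4)$, $(2,3,5)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ have to be examined. For them $\sum r_i\leq2$. So an obstructed manifold has $e_0=-1$, $m=0$ and $\sum r_i>1$, which leaves the four listed cases.

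(2) With the other orientation, $e=1/(a_1\cdots a_n)$, where the $n\geq3$ multiplicities $a_i$ are pairwise coprime. If $\beta\geq0$, then \eqref{beta} shows that $e$ is at least the fractional part of some $s_i$ or $s_i+s_j$. That is at least $1/a_i$ or $1/(a_ia_j)$, which exceeds $e$.

(3) Here $e=0$ and the base is hyperbolic. The two orientations have $\beta=-1$ and $\beta=1-n+\lfloor n/2\rfloor<0$. By \cite{LecLis}, a Seifert manifold which is not Stein fillable has $g=0$, $e_0=-1$ and $e>0$.
\end{proof}

\appendix
\section{Tools from contact and symplectic topology}\label{tools}

We state here the results used in Sections \ref{contact} to \ref{closed}. Contact structures are positive and cooriented, and slopes follow Discussion \ref{slopes}. Stein fillings are exact, and fillable structures are tight.

\begin{thm}\label{stein}\emph{(\cite{Gir02}; \cite[Theorem 16.7]{CieEli})}
The contact structure supported by an open book with positive monodromy is Stein fillable. If a Stein fillable contact $3$-manifold is cut along a convex sphere and closed up with standard balls, each resulting component is Stein fillable.
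\end{thm}

\begin{thm}\label{honda}\emph{(Honda, \cite[Sections 3 to 5]{Hon1})}
\begin{enumerate}
\item Consider a tight thickened torus with convex boundary of slopes $a_0$ and $a_1$. Every rational slope on the increasing arc of $\R\cup\{\infty\}$ from $a_0$ to $a_1$ is the slope of a convex torus parallel to the boundary. The same holds for a tight solid torus with meridian $a_0$, except for the slope $a_0$, which never occurs.
\item Consider a tight solid torus with meridian $s$ and two dividing curves of slope $\infty$. Let $\infty=x_0>\dots>x_l=s$ be the shortest decreasing path in the Farey graph. The solid torus is the union of basic slices $B_1,\dots,B_{l-1}$, where $B_j$ has slopes $x_{j-1}$ and $x_j$, and of a standard neighbourhood of a Legendrian knot. The structure is determined by the signs of the slices. The solid torus, or a union of consecutive slices, is universally tight if and only if its signs are all equal.
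\item If a tight Seifert manifold has an untwisted fiber, then after an isotopy its singular fibers have disjoint neighbourhoods with convex boundaries, each carrying two dividing curves of slope $\infty$.
\end{enumerate}
\end{thm}

Statement (3) is the usual consequence of the imbalance principle. One attaches to standard neighbourhoods the bypasses found on vertical annuli ending at the untwisted fiber, until the slope is $\infty$.

A convex torus is \textbf{mixed} if it separates two basic slices whose union is not universally tight. To \textbf{split} along it with slope $s'$, a Farey neighbour of its dividing slope, is to cut along it and glue two tight solid tori with meridian $s'$.

\begin{thm}\label{menke}\emph{(Christian and Menke, \cite[Theorem 1.1]{ChrMen})}
If an exactly fillable closed contact $3$-manifold contains a mixed torus, then its splitting with some slope has an exact filling, possibly disconnected.
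\end{thm}

\begin{thm}\label{planar}\emph{(\cite{Sch07}, \cite{Etn04}, \cite{ABW})}
Tight contact structures on $S^3$, on $S^1\times S^2$ and on lens spaces are planar. A connected symplectic manifold with convex boundary which has a planar boundary component has no other boundary component.
\end{thm}

\begin{thm}\label{giroux}\emph{(Giroux \cite{Gir01}, Honda \cite{Hon2})}
Consider a circle bundle, with oriented total space, over a compact connected surface with nonempty boundary. A tight contact structure on it, with convex boundary divided by fibers, is isotopic to an invariant one.
\end{thm}

\begin{proof}[About the proof of Theorem \ref{giroux}]
The sources assume that the base is orientable, but their argument does not use this. Cut the base into a disc along arcs. The vertical annuli over the arcs can be made convex, with Legendrian boundary of twisting zero. By tightness, their dividing curves are parallel to the fibers. Giroux's flexibility theorem then makes the structure invariant near the annuli and near the boundary. What remains is a solid torus whose dividing curves are fibers. A tight structure on it is determined by the dividing arcs of a convex meridian disc. Every system of arcs is realized by a tight invariant structure.
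\end{proof}

\begin{thm}\label{mcduff}\emph{(McDuff \cite{McD90}, see also \cite{Wen18})}
Let $Y$ be a closed connected symplectic $4$-manifold containing an embedded symplectic sphere $\Phi$ of square zero. Then $Y$ is a sphere bundle with fiber $\Phi$ over a surface of some genus $h$, blown up at $N\geq0$ points. The exceptional classes $E_1,\dots,E_N$ satisfy $E_a\cdot E_b=-\delta_{ab}$, and together with $\Phi$ they form a basis of $\Phi^\perp$. The canonical class satisfies $K\cdot\Phi=-2$, $K\cdot E_a=-1$ and $K^2=8-8h-N$. For every tame $J$, the classes $E_a$ and $\Phi-E_a$ are represented by effective $J$-holomorphic cycles.
\end{thm}

\end{document}
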